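\documentclass[11pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}

\newcommand{\calO}{\mathcal{O}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbZ}{\mathbb{Z}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Pic}{Pic}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\numberwithin{equation}{section}

\begin{document}
\title[Plane curves with nodes and cusps]
{Plane curves of low degree with prescribed numbers of nodes and cusps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Pl\"ucker character is a triple (degree, number of nodes, number of
cusps) allowed by the formulas of Pl\"ucker and Clebsch. Zariski found
characters which belong to no plane curve.

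We show that exactly ten characters of degree at most 10 belong to no
irreducible plane curve. We also show that the maximal number of cusps
of a plane curve is 21 in degree 9 and 31 in degree 11.
\end{abstract}
\maketitle

\section{Introduction}

An irreducible complex plane curve of degree $d\ge2$ whose singular points
are $\delta$ nodes and $\kappa$ ordinary cusps has genus and class
$$g=\tfrac12(d-1)(d-2)-\delta-\kappa,\qquad c=d(d-1)-2\delta-3\kappa.$$
Its numbers of flexes and bitangents, counted with multiplicities, are
$$\kappa^*=\kappa+3(c-d),\qquad \delta^*=\tfrac12(c-1)(c-2)-g-\kappa^*.$$
We call a triple of integers $(d;\delta,\kappa)$ {\it a Pl\"ucker character}
if $d,c\ge2$ and $\delta,\kappa,g,\delta^*,\kappa^*\ge0$. It is {\it
realized} if it comes from a curve as above.

The problem of deciding which characters are realized goes back to
Lefschetz \cite{Le}. Zariski \cite{Za1}, \cite{Za2} showed that a septic
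cannot have 11 cusps and that an octic cannot have 16. Further restrictions
come from Varchenko's spectral bound \cite{Va} and from orbifold
inequalities \cite{La}. Curves with many cusps are constructed in
\cite{Hi} and \cite{CPS}, and \cite{GS} surveys the subject. In degrees 9
and 11 the spectral bound allows 21 and 31 cusps. To our knowledge the
largest numbers obtained so far were 20 and 30.

In this paper we solve Lefschetz's problem for $d\le10$ (see Theorem
\ref{main}). Every character in this range is realized, except for the
following ten, none of which is:
\begin{equation}\label{list}
\begin{array}{lllll}
(7;0,11),&(7;1,11),&(8;0,16),&(8;1,15),&(8;3,14),\\[2pt]
(9;3,19),&(9;5,18),&(9;7,17),&(10;1,26),&(10;2,25).
\end{array}
\end{equation}
The same list settles the problem in all degrees when $g\le8$. We also prove
that the bounds 21 and 31 are attained (see Theorem \ref{max}).

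The characters $(8;1,15)$, $(8;3,14)$ and $(9;3,19)$ are excluded by a count
of generators of a discriminant group, which forces a cyclic multiple plane
to have covers branched only at its singular points. Counts of this kind
appear in Beauville \cite{Be} and Keum \cite{Ke}, and Tokunaga \cite{To1},
\cite{To2} used them to produce non-abelian covers of the plane. The other
seven exceptions follow by deformation and duality from these three and the
spectral bound. The title of Ap\'ery's note \cite{Ap}, which we have not
seen, announces that no octic of genus 5 has 14 or more cusps. We confirm
this for 15 cusps, but Proposition \ref{octics} gives an explicit such octic
with 14.

Our curves of degree 9, 10 and 11 come from branch curves of projections of
singular K3 surfaces. The use of branch curves is classical. To reach odd
degrees we put the centre of projection in a hyperplane which touches the
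surface along a curve, so that a line splits off the branch curve. The
surfaces are obtained from the period map, and we have no equations for
these curves. We do not settle all characters of degree 11. For instance, we
do not know whether $(11;9,27)$ is realized.

\section{Two deformation lemmas}

An irreducible plane curve of degree $d\ge2$, class $c$ and geometric genus
$g$, with arbitrary singularities, is said to be of {\it type} $[d,c,g]$. The
ramification divisor of its normalization map has degree
$$\kappa=2d+2g-2-c,$$
and its dual curve is of type $[c,d,g]$. A character is determined by its
type, and we use the two notations interchangeably. The condition
\begin{equation}\label{range}
d+c\ge 2g+2,\qquad\text{equivalently}\qquad \kappa\le 3d-4,
\end{equation}
is preserved by duality. The first lemma is due to Shustin \cite{Sh}, who
improved a result of Diaz and Harris \cite{DH}. We include a proof.

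\begin{lemma}\label{equi}
If some irreducible curve is of type $[d,c,g]$ and \eqref{range} holds, then
there is one of the same type with only nodes and cusps.
\end{lemma}

\begin{proof}
Let $f\colon\Gamma\to\bbP^2$ be the normalization. Its deformation space has
dimension at least $3d+g-1$. At a branch of multiplicity $m$ write
$f=(x,y)$, with $x'$ vanishing to order $m-1$. Divisibility of $y'$ by the
Weierstrass polynomial of $x'$ is expressed by $m-1$ equations, and these
keep the ramification degree constant. Hence there is an irreducible family
$V$ of curves of type $[d,c,g]$ with
$$\dim V\ge 3d+g-1-\kappa=d+c+1-g.$$

Replace $f$ by a general member. Taking normal components embeds the tangent
space of $V$ in $H^0(\Gamma,\calL)$, where $\calL$ is the normal sheaf of $f$
modulo torsion. As $\deg\calL=d+c\ge2g+2$, this embedding is onto, and every
effective divisor of degree at most 3 imposes independent conditions on
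$H^0(\Gamma,\calL)$.

Consider a singular point, with branches of multiplicities $m_i$ and
parameters $t_i$. It moves in $V$ with constant $m_i$. So each section of
$\calL$ agrees modulo every $t_i^{m_i}$ with the normal component of one
vector, the velocity of the point. Therefore $\sum m_i=2$, and the constant
vectors span $\bigoplus\calL/t_i^{m_i}\calL$. For two smooth branches this
says that they are transversal. For one branch it says that the branch is an
ordinary cusp.
\end{proof}

The second lemma will be applied to singular points of type $A_{3r-1}$. Such
a point deforms locally to $r$ cusps, in the family $y^2=P(x)^3$.

\begin{lemma}\label{split}
Let $C$ be an irreducible curve of degree $d$ with only double points.
Suppose that its singular points have local deformations whose singularities
are, altogether, $\delta$ nodes and $\kappa$ cusps. If $\kappa\le3d-3$, or if
$(d;\delta,\kappa)=(11;0,31)$, then $(d;\delta,\kappa)$ is realized.
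\end{lemma}

\begin{proof}
Let $[d,c,g]$ be the type of $(d;\delta,\kappa)$. Put $N=d(d+3)/2$ and
$\tau=\delta+2\kappa$, so that $N-\tau=d+c+1-g$. The singular points of $C$
have versal deformations $y^2=P(x)$. In the product of their bases, the
prescribed singularities define a stratum $\Sigma$ of codimension $\tau$.
The preimage of $\overline\Sigma$ in the germ of $|\calO(d)|$ at $C$ has a
component $V$ with
$$\dim V\ge N-\tau.$$
A general $C'\in V$ is irreducible, with singular points $A_{k_i}$. Suppose
that it lies over $\overline\Sigma\setminus\Sigma$. Then further roots of the
polynomials $P$ have come together, so
$$\tau':=\sum k_i>\tau,\qquad c':=d(d-1)-\sum(k_i+1)\le c.$$

The tangent space of $V$ at $C'$ lies in $H^0(C',J(d))$, where
$J\subset\calO_{C'}$ is the Jacobian ideal. Let $\Lambda\to C'$ be the
blow-up of the singular points. At the point $y^2=x^{k+1}$ we have
$J=(y,x^k)=y\calO_\Lambda$. So $J(d)$ is the direct image of a line bundle
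$\calL$ on the integral Gorenstein curve $\Lambda$, with
$$\deg\calL=d+c',\qquad \chi(\calL)=N-\tau'.$$
Since $h^0(\calL)\ge N-\tau>\chi(\calL)$, the bundle is special. Clifford's
theorem for integral curves \cite[Appendix]{EKS} gives
\begin{equation}\label{cliff}
d+c+1-g\le h^0(\calL)\le\tfrac12(d+c')+1.
\end{equation}
Thus $d+c\le2g$, that is, $\kappa\ge3d-2$. This settles the first case.

For $(11;0,31)$ we have $c=17$ and $g=14$. So $c'=c$ and \eqref{cliff}
consists of equalities. If $f$ is the equation of $C'$, the sections
$x_i\,\partial f/\partial x_j$ show that $|\calL|$ is birational. The case of
equality in Clifford's theorem then gives $\calL=\omega_\Lambda$. Hence
$\tau'=63$, and $C'$ has 29 cusps and one point $A_5$. From
$$0\to T(-\log C')\to T_{\bbP^2}\to J(d)\to0$$
and Serre duality we get a non-zero map $\calO(3)\to\Omega^1(\log C')$.

Let $Y\to\bbP^2$ be the weighted blow-up of the singular points, with weights
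$(w_1,w_2)=(2,3)$ at the cusps and $(1,3)$ at $A_5$. The exceptional curves
have $E_i^2=-1/6$ and $E'^2=-1/3$, and the reduced total transform $D$ of
$C'$ is log canonical. Locally $\Omega^1(\log C')$ is generated by $df/f$ and
$$\frac{xy}{f}\,d\log\frac{y^{w_1}}{x^{w_2}}.$$
Here $xy/f$ has order $-1$ along $E_i$ and $-2$ along $E'$. So
$\calO_Y(M)$ embeds in $\Omega_Y^{[1]}(\log D)$, where $M=3H-\sum E_i-2E'$
and $H$ is the pull-back of a line. But $M\cdot H>0$ and
$M^2=9-\frac{29}6-\frac43>0$, so $M$ is big. This contradicts
Bogomolov--Sommese vanishing \cite[Theorem 7.2]{GKKP}, by which such a
subsheaf has Iitaka dimension at most 1.
\end{proof}

\begin{corollary}\label{moves}
Suppose that $(d;\delta_0,\kappa_0)$, of type $[d,c_0,g_0]$, is realized and
satisfies \eqref{range}. Then the following are realized:
\begin{enumerate}
\item[(a)] the dual character $[c_0,d,g_0]$;
\item[(b)] every $(d;\delta,\kappa)$ with $\delta\ge0$,
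$0\le\kappa\le\kappa_0$ and genus $g\ge g_0$;
\item[(c)] $[n,n,g_0]$ for every $n\ge\max(d,c_0)$, provided that $d\ge3$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (a), apply Lemma \ref{equi} to the dual curve. For (b), use Lemma
\ref{split} to turn some cusps into nodes and to smooth some singular points.
For (c) we may assume $d\ge c_0$ by (a). Then $\kappa_0\ge1$, and (b) gives
$[d,c_0+1,g_0]$. So the smaller of the first two entries can always be raised
by one.
\end{proof}

\section{Triple planes and two octics}

Surface singularities of types $A_1$ and $A_2$ will also be called nodes and
cusps. We write $e$ for the Euler number.

\begin{lemma}\label{triple}
Let $X$ be a surface with only nodes and cusps, $S$ its minimal resolution,
and $\varphi\colon X\to\bbP^2$ a finite map of degree $3$. Suppose that
$\varphi$ is totally ramified at only finitely many points, all smooth on
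$X$. Then the singularities of the branch curve $B$ are a node under each
node of $X$, a cusp under each cusp, and a point $A_{3r_i-1}$ under each
point of total ramification. If $m=\deg B$, then
\begin{equation}\label{count}
3\sum r_i=m^2-3m+9-e(S).
\end{equation}
\end{lemma}

\begin{proof}
Over a point with two preimages, $X$ is locally the disjoint union of one
sheet and the double cover branched along $B$. At a point of total
ramification the fibre is a complete intersection of length 3, hence
curvilinear. There $X$ has an equation
\begin{equation}\label{local}
z^3+\alpha z+\beta=0,\qquad d\beta\ne0.
\end{equation}
The curve $4\alpha^3+27\beta^2=0$ is of type $A_{3r-1}$, where $r$ is the
order of $\alpha$ on $\beta=0$.

Let $t$ be the number of these points and $\mu$ the total Milnor number of
$X$. Formula \eqref{count} follows from
$$e(S)-\mu=e(X)=9-e(B)-t,\qquad e(B)=3m-m^2+\mu+\sum(3r_i-1).\qedhere$$
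\end{proof}

Octics with 15 cusps are known (see \cite{CPS}), but the method below gives
one at no extra cost.

\begin{proposition}\label{octics}
The characters $(8;2,14)$ and $(8;0,15)$ are realized.
\end{proposition}

\begin{proof}
Consider the surfaces of bidegree $(3,2)$ in $\bbP^1\times\bbP^2$ given by
\begin{align*}
F_1&=x_1^2+2zx_0(3x_1+x_2)+z^2(3x_0^2+3x_1^2-x_2^2)+2z^3x_0x_1,\\
F_2&=(x_0^2+2x_1x_2)+z(2x_0x_1+x_2^2)+z^2(2x_0x_2+3x_1^2)+z^3(2x_1x_2-x_0^2).
\end{align*}
In each case the four coefficients have no common zero. So the surface is a
finite triple plane, with discriminant of degree 8. It is also a conic bundle
over $\bbP^1$, with determinant
$$z^2(z^2-1)^3\qquad\text{and}\qquad(z^3-1)^3$$
respectively, regarded as a form of degree 9.

Over $z=1$ both conics have rank 2 and vertex $(1:-1:1)$, so both surfaces
have a cusp there. At this vertex
$$F_1=(1-z)^2(1-2z),\qquad F_2=-(1-z)^2(1+3z),$$
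so the ramification is not total. The other triple roots are obtained from
the symmetries $(z,x_0)\mapsto(-z,-x_0)$ of $F_1$ and
$$\sigma\colon(z,x_1,x_2)\mapsto(\omega z,\omega^2x_1,\omega x_2),\qquad
\omega=e^{2\pi i/3},$$
of $F_2$. The first surface also has two nodes over $z=0$, at $(1:0:0)$ and
$(0:0:1)$, where $F_1=3z^2$ and $F_1=-z^2$. There are no other singular
points, and $e(S)=4+9=13$. Hence $\sum r_i=12$, as soon as the total
ramification is finite.

The polynomial $F_1$ is not a cube when $x_1=0$. For $x_1=1$, the equation
$F_1=(1+tz)^3$ has two solutions with $t=0$. The others are given by
$$x_0=t^3/2,\qquad x_2=3/t^2-3,\qquad u^5-4u^3-8u^2+24u-12=0\quad(u=t^2).$$
The quintic is irreducible over $\mathbb{Q}_2$ by its Newton polygon, so we
get 12 distinct points. Thus the discriminant of $F_1$ has exactly 14 cusps
and 2 nodes. It is irreducible by B\'ezout's theorem.

The coefficients of $F_2$ define a finite map $\bbP^2\to\bbP^3$. A curve of
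total ramification would map onto the twisted cubic of cubes. But $z^3$ is
not in the image, as the first three coefficients have no common zero. So
Lemma \ref{triple} applies. If $B$ were reducible, it would be a union of two
$\sigma$-invariant curves, since $3\nmid8$. These could meet only at points
$A_{3r-1}$, with multiplicities divisible by 3. No such point is fixed by
$\sigma$, because $F_2=1-z^3,\ 3z^2,\ z$ at the coordinate points. The product
of the two degrees would therefore be divisible by 9, which is impossible.
Lemma \ref{split} now gives $(8;0,15)$.
\end{proof}

\section{Ten missing characters}

Varchenko's bound \cite{Va} says the following. Let $C$ be a reduced plane
curve of degree $d$ and $I$ an open interval of length 1. Then the singular
points of $C$ have together at most
$$\#\{(i,j): 1\le i,j\le d-1,\ (i+j)/d\in I\}$$
spectral numbers in $I$. The spectrum of a node is $\{1\}$ and that of a cusp
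is $\{\frac56,\frac76\}$. The intervals $(-\frac17,\frac67)$,
$(-\frac19,\frac89)$ and $(\frac2{11},\frac{13}{11})$ give
\begin{equation}\label{spec}
\kappa\le10\ \ (d=7),\qquad \kappa\le21\ \ (d=9),\qquad
\delta+2\kappa\le63\ \ (d=11).
\end{equation}

We use the lattice count in the form found in \cite{Ke}. Let $R$ be a
non-degenerate sublattice of a unimodular lattice, with primitive closure
$\overline R$. Suppose that the $p$-part of $R^*/R$ is $(\bbZ/p)^l$, and let
$G\cong(\bbZ/p)^k$ be the $p$-part of $\overline R/R$. Then $G^\perp/G$ is the
$p$-part of the discriminant group of $\overline R$, hence also of $R^\perp$.
It follows that
\begin{equation}\label{length}
l-2k\le\rank R^\perp.
\end{equation}
We apply this on minimal resolutions of cyclic multiple planes with rational
double points. Such a resolution is diffeomorphic to the cover branched along
a smooth curve of the same degree, and in particular is simply connected.

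\begin{lemma}\label{no8}
The characters $(8;1,15)$ and $(8;3,14)$ are not realized.
\end{lemma}

\begin{proof}
Let $C$ be such a curve and $V$ the double plane branched along it. The
resolution of $V$ has $b_2=44$. The exceptional curves and the pull-back of a
line span a lattice $R=A_2^{\kappa}\oplus A_1^\delta\oplus\langle2\rangle$ of
rank 32. For $p=3$ we have $l=\kappa>12$, so $k\ge1$ by \eqref{length}. Hence
the smooth part $V^0$ of $V$ has a connected unramified cyclic cover of
degree 3. The involution of $V$ acts on $H^1(V^0,\bbF_3)$ by $-1$, because
the invariant part is $H^1(\bbP^2\setminus\Sing C,\bbF_3)=0$. So the cover is
Galois over $\bbP^2$ with group $S_3$. Dividing by a transposition, we get a
normal triple plane $X$, simply branched along $C$.

The local monodromy group has order 2 at a node of $C$. At a cusp either it
has order 2, or it is $S_3$ and $X$ is locally the smooth surface
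$z^3+xz+y=0$. Let $w\le15$ be the number of cusps of the second kind. Then
$X$ has $\delta$ nodes and $\kappa-w$ cusps. Let $S$ be its minimal
resolution and $H$ the pull-back of a line. The ramification curve
$D\sim K_X+3H$ is $C$ normalized at $w$ cusps, so $p_a(D)=21-w$ and
$H\cdot D=8$. Adjunction, \eqref{count} and Noether's formula give
$$K_S\cdot H=-1,\qquad K_S^2=11-w,\qquad e(S)=49-3w,\qquad
\chi(\calO_S)=5-w/3.$$
Since $K_S\cdot H<0$, we have $\chi(\calO_S)\le1$, so $w\ge12$.

Put $F=K_S+H$. By the vanishing theorem, $h^0(F)=6-w/3>0$. A curve on which
$F$ is negative would be a $(-1)$-curve orthogonal to $H$, and there is none.
Thus $F$ is nef, and $F^2=12-w\ge0$. So $w=12$, the surface $S$ is rational
with $K_S^2=-1$, and $|F|$ is a ruling. The singular fibres consist of
$(-1)$-curves and of the $(-2)$-curves over $\Sing X$, and they contain all
the latter.

Such a fibre with $s+1$ components is either a chain with $(-1)$-curves at
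both ends and a configuration $A_{s-1}$ between them, or a double
$(-1)$-curve together with a configuration $D_s$, where $D_2=2A_1$ and
$D_3=A_3$. The numbers $s$ add up to $8-K_S^2=9$. Therefore
$$3(\kappa-12)+2\lceil\delta/2\rceil\le9.$$
The left side is 11 for $(8;1,15)$ and 10 for $(8;3,14)$.
\end{proof}

\begin{lemma}\label{no9}
The character $(9;3,19)$ is not realized.
\end{lemma}

\begin{proof}
Let $Y$ be the minimal resolution of the cyclic triple plane branched along
such a curve, and $H$ the pull-back of a line. Then
$$H^2=3,\qquad K_Y=3H,\qquad \chi(\calO_Y)=12,\qquad b_2(Y)=115.$$
The exceptional curves and $H$ span
$R=D_4^{19}\oplus A_2^3\oplus\langle3\rangle$, of rank 83. For $p=2$,
\eqref{length} reads $38-2k\le32$. The covering group permutes cyclically the
three end curves of each $D_4$. So $G$ is a linear subspace of
$(D_4^*/D_4)^{19}=\bbF_4^{19}$, and $|G|\ge16$.

We claim that a non-zero element of $G$ has $w\ge16$ non-zero coordinates. It
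is represented by a divisor $L$ such that $2L$ is linearly equivalent to a
sum of $2w$ disjoint $(-2)$-curves. These curves are fixed in $|2H+L|$, so
Riemann--Roch gives
\begin{equation}\label{rr}
h^0(H-L)+h^0(2H-L)\ge\chi(H-L)=9-w/2.
\end{equation}
Let $\pi\colon\Gamma\to\bbP^1$ be the preimage of a general line, and
$\eta=L|_\Gamma$. By Bertini's theorem on the double cover defined by $L$,
the bundle $\eta$ has order exactly 2. As
$\pi_*\calO_\Gamma=\calO\oplus\calO(-3)\oplus\calO(-6)$, every member of
$|\pi^*\calO(2)|$ is a sum of two fibres. All multiplicities in a fibre are
odd, so such a member is twice a divisor only when the two fibres coincide.
Thus $h^0(\eta(1))=0$. By duality $(\pi_*\eta)^\vee=\pi_*\eta(6)$, so
$$\pi_*\eta=\calO(-3-j)\oplus\calO(-3)\oplus\calO(-3+j),\qquad j\in\{0,1\},$$
and $h^0(\eta(2))\le1$. Restricting to $\Gamma$, we find $h^0(H-L)=0$ and
$h^0(2H-L)\le1$. The claim follows from \eqref{rr}.

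Each coordinate is non-zero on at most three quarters of $G$. Hence
$16(|G|-1)\le19\cdot\frac34|G|$, which gives $|G|<10$, a contradiction.
\end{proof}

\begin{proposition}\label{missing}
No character in \eqref{list} is realized.
\end{proposition}

\begin{proof}
The two septics are excluded by \eqref{spec}, and three more characters by
Lemmas \ref{no8} and \ref{no9}. All ten satisfy \eqref{range}, so Corollary
\ref{moves} applies. The duals of $(9;5,18)$, $(9;7,17)$ and $(10;2,25)$ are
$(8;1,15)$, $(7;0,11)$ and $(11;8,28)$, and the last violates \eqref{spec}.
Turning a cusp into a node takes $(8;0,16)$ to $(8;1,15)$ and $(10;1,26)$ to
$(10;2,25)$.
\end{proof}

\section{Six K3 surfaces}

We obtain singular K3 surfaces from lattices, as Urabe \cite{Ur} does for
quartics. Start with $\bbZ H\oplus A_2^a\oplus A_1^b$, where $H^2=2n$ and the
root lattices are negative definite. Let $e_i$ generate the $i$-th $A_1$. Let
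$\gamma_j$ be one third of the difference of the simple roots of the $j$-th
$A_2$, so that $\gamma_j^2=-2/3$. Put
\begin{gather*}
s_1=\gamma_1+\dots+\gamma_6,\qquad
s_2=\gamma_3+\gamma_4-\gamma_5-\gamma_6+\gamma_7+\gamma_8,\\
t_1=\tfrac12(H-e_1-\dots-e_{n+4}),\qquad t_2=\tfrac12(H-e_5-\dots-e_{10}),\\
t_3=\tfrac12(H-e_1-e_2-e_9-e_{10}-e_{11}-e_{12}).
\end{gather*}
Adjoining some of these classes gives six even hyperbolic lattices:
$$\renewcommand{\arraystretch}{1.2}
\begin{array}{c|ccc|l|c}
 &n&a&b&\text{adjoined}&22-\rank\\ \hline
M_1&2&8&0&s_1,\ s_2&5\\
M_2&2&6&4&s_1&5\\
M_3&2&5&6&t_1&5\\
M_4&2&2&10&t_1,\ t_2&7\\
M_5&2&1&12&t_1,\ t_2,\ t_3&7\\
M_6&3&3&7&t_1&8
\end{array}$$

\begin{lemma}\label{embed}
Each $M_i$ embeds primitively in the K3 lattice.
\end{lemma}

\begin{proof}
Let $l_p$ be the number of generators of the $p$-part of the discriminant
group. By Nikulin \cite[Theorem 1.12.2]{Ni}, it suffices that
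$l_p<22-\rank$ for all $p$. Equality is allowed for $p=2$ if some element of
order 2 has square in $\frac12+\bbZ$.

For $M_1$, $M_2$ and $M_6$ we have $(l_2,l_3)=(1,4)$, $(5,4)$ and $(6,4)$.
For $M_2$ we use the element $e_1/2$. For $M_4$ and $M_5$ we have $l_3\le2$,
and the 2-part has order $2^8$. Since $H$ is primitive, some element of the
dual lattice has product 1 with $H$, and its order is divisible by 4. So
$l_2\le7$, and we use the element $(e_1+e_5+e_9)/2$.

For $M_3$ we exhibit the orthogonal complement. Let $u$ and $v$ be the
discriminant forms of $U(2)$ and $D_4$. The discriminant form of $M_3$ is
$$\langle-2/3\rangle^5\oplus\langle3/4\rangle\oplus v\oplus v.$$
The summands are generated by the $\gamma_j$, by $H/4+(e_1+e_2+e_3)/2$, and by
the $(e_i+e_j)/2$ with $i,j\le3$ and with $i,j\ge4$. Now
$v\oplus v\cong u\oplus u$, and $\langle2/3\rangle^4$ is a sum of two
hyperbolic planes over $\bbF_3$. So the opposite form is that of
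$$U(6)\oplus U(6)\oplus\langle-12\rangle.$$
This lattice has signature $(2,3)$, and gluing it to $M_3$ gives the K3
lattice.
\end{proof}

By the surjectivity of the period map there is a K3 surface $Y_i$ with
$\Pic(Y_i)=M_i$. Using reflections, we arrange that $H$ is nef and that the
given simple roots are effective. Let $X_i$ be the image of $Y_i$ under $|H|$.

\begin{proposition}\label{k3}
The surface $X_i$ has $a$ cusps and $b$ nodes as its only singularities, and
contains no line. For $i\le5$ it is a quartic, and $X_6$ is the intersection
of a smooth quadric and a cubic in $\bbP^4$. For $i\ge3$ there is a
hyperplane $\Pi$ with $\Pi\cap X_i=2Z$, where $Z$ is a smooth rational curve
of degree $n$ passing through exactly $n+4$ singular points, all nodes.
\end{proposition}

\begin{proof}
The degree $H\cdot D$ of any $D\in M_i$ is divisible by $n$, and by 4 if
$i\le2$. A class of degree $n$ has $n+4$ half-integral coefficients at the
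$e_j$, so its square is at most $-2$. In particular no class of square 0 has
degree 1 or 2. By Saint-Donat \cite{SD}, $X_i$ is a quartic or a complete
intersection of type $(2,3)$, obtained by contracting the roots orthogonal to
$H$. A class orthogonal to $H$ and outside $A_2^a\oplus A_1^b$ involves six
$\gamma_j$ or eight $e_j/2$, so its square is at most $-4$. This gives the
singularities. If the quadric through $X_6$ were singular, its planes would
cut moving curves of degree at most 3, and there are none.

The class $t_1$ has square $-2$ and degree $n$. So it is effective, with a
single non-contracted component $D$. The conditions $D^2\ge-2$ and
$D\cdot e_j\ge0$ force $D=t_1$. The hyperplane $\Pi$ is given by
$H\sim2D+e_1+\dots+e_{n+4}$.
\end{proof}

\section{Construction of curves of degrees 9, 10 and 11}

Let $X$ be one of the six surfaces. We project it to $\bbP^2$ as follows.

\subsection*{Case I: $X=X_1,X_2$}
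Project from a general point $p\in X$, and blow up $p$.

\subsection*{Case II: $X=X_3,X_4,X_5$}
Project from a general point $p$ of the conic $Z$, and blow up $p$.

\subsection*{Case III: $X=X_6$}
Let $Q$ be the quadric through $X$. The twisted cubic $Z$ lies on the quadric
surface $Q\cap\Pi$, where $2Z$ is cut out by a cubic. Hence $Q\cap\Pi$ is a
cone, and its vertex $o$ lies on $Z$. Since $2Z$ has multiplicity 2 at $o$,
the restriction of the cubic to $\Pi=T_oQ$ is smooth at $o$, and so is $X$.
Project from a general ruling $\lambda$ of the cone. It meets $Z$ at $o$ and
at one more point $p$, and $\lambda\cap X=o+2p$. Blow up $o$, $p$, and the
point infinitely near to $p$ in the direction of $\lambda$.

\medskip
In each case, performing the blow-ups on the K3 surface, we get a surface $S$
and a morphism $S\to\bbP^2$ of degree 3. Its fibres lie on lines, which in
Case III are the lines of $Q$ meeting $\lambda$. As $X$ contains no line, the
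morphism contracts only the curves over $\Sing X$ and, in Case III, a
$(-2)$-curve over $p$. Contracting them gives a triple plane
$$\varphi\colon X'\to\bbP^2.$$
Its discriminant $B$ has degree $m=10$ in Cases I and II, where $e(S)=25$, and
$m=12$ in Case III, where $e(S)=27$.

In Cases II and III let $L$ be the line to which $\Pi$ projects. Then
$$\varphi^*L=2Z'+E,$$
where $Z'$ is the strict transform of $Z$, and $E$ is the exceptional curve
over $p$ (Case II) or over $o$ (Case III). Both curves map isomorphically onto
$L$. They meet at one point, which is smooth on $X'$, and $Z'$ passes through
$m-4$ nodes of $X'$. Thus $B=L+C$ with $L\not\subset C$. In Case I put $C=B$.

\begin{theorem}\label{max}
The characters
$$(10;0,26),\quad(10;4,24),\quad(9;0,21),\quad(9;4,18),\quad(9;6,17),
\quad(11;0,31)$$
are realized. In particular, the maximal number of ordinary cusps of a reduced
plane curve is $21$ in degree $9$ and $31$ in degree $11$.
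\end{theorem}

We begin with the singular points of $C$.

\begin{lemma}\label{sing}
The singularities of $C$ are $a$ cusps, $b'$ nodes, and points
$A_{3r_i-1}$, where
$$\Bigl(\deg C,\ b',\ \sum r_i\Bigr)=(10,b,18),\quad(9,b-6,16),\quad(11,0,28)$$
in Cases {\rm I, II, III} respectively.
\end{lemma}

\begin{proof}
We check the hypotheses of Lemma \ref{triple}. The nodes on $Z'$ do not lie
on $E$, so $\varphi$ is not totally ramified there. At any other singular
point $x$, total ramification means that the projecting line through $x$ lies
in the tangent cone at $x$. In Case I this fails for general $p$. In Cases II
and III we have $x\notin\Pi$. As the centre varies, the projecting line sweeps
out a quadric cone of rank 3, namely the cone over $Z$ or the cone
$Q\cap T_xQ$. This is not the tangent cone at a cusp, which has rank 2. If it
were the tangent cone at a node in Case II, the line joining $x$ to a node on
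$Z$ would meet the quartic with multiplicity at least 5, and would lie on it.

Next we exclude a curve of total ramification. In Case I its image would meet
the line to which $T_pX$ projects. Some tangent line at $p$ would then have
contact of order 4. This does not happen at a general point of a non-ruled
surface. In Cases II and III the curve would pass through $Z'\cap E$. In the
local equation \eqref{local} at that point, $\beta$ would divide $\alpha$, and
$B$ would be $\beta^2=0$. But $L$ is a component of $B$ of multiplicity one.

So \eqref{count} applies, and the sum of the $r_i$ for $B$ is 18 if $m=10$ and
30 if $m=12$. In Cases II and III, $C$ meets $L$ transversally at $m-4$ nodes
of $B$. It therefore meets $L$ with multiplicity 3 at the only other singular
point of $B$ on $L$. That point is of type $A_5$, with $r=2$, and $C$ is
smooth along $L$.
\end{proof}

\begin{lemma}\label{irr}
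The curve $C$ is irreducible.
\end{lemma}

\begin{proof}
Let $W$ be the irreducible variety of centres: $X$, $Z$, or the family of
rulings. Let $X^0$ be the smooth part of $X$, with $Z$ removed in Cases II and
III. Consider the divisor $I\subset X^0\times W$ of pairs $(x,w)$ such that the
projection from $w$ is ramified at $x$. No point $x$ is ramified for all $w$,
so every component of $I$ dominates $X^0$.

We check below that $I$ is irreducible and that $\varphi$ is unramified at the
general point of each $(-1)$-curve created by the blow-ups. It follows that
the monodromy over $W$ permutes the components of $C$ transitively. A chosen
cusp of $X$ maps to a unibranch point of $C$, and the component through this
point is invariant under the monodromy. Hence it is the whole of $C$.

\medskip\noindent{\it Case I.}
The fibres of $I\to X^0$ are tangent plane sections. They are irreducible,
because all curves on $X$ have degree divisible by 4. A general tangent line
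at $p$ has contact of order 2, so the exceptional curve is not a ramification
curve.

\medskip\noindent{\it Case II.}
The curve $E$ has multiplicity one in $\varphi^*L$. The map $I\to X^0$ is a
double cover with fibres $T_xX\cap Z$. Write the equation of $X$ as
$F=q^2+x_3k$, where $\Pi=\{x_3=0\}$ and $q=q(x_0,x_1,x_2)$. Let $\nabla$ be
the gradient in $x_0,x_1,x_2$. Let $q^*$ be the dual quadratic form,
normalized so that
$$q^*(\nabla q+\xi)=q+x\cdot\xi+q^*(\xi).$$
The discriminant of the double cover is $q^*(\nabla F)$. Near a general point
of $Z$ the function $q$ is a local equation of $Z$ on $X$, and $x_3=-q^2/k$.
By Euler's formula,
$$q^*(\nabla F)=4q^2\,q^*\Bigl(\nabla q-\frac{q}{2k}\nabla k\Bigr)
=-2q^3+O(q^4).$$
The order is odd, so $I$ is irreducible.

\medskip\noindent{\it Case III.}
Stereographic projection from a general point of another ruling gives
coordinates $(1:x:y:z:xy+z^2)$ on $Q$ in which $p$ is the origin,
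$\Pi=\{x=0\}$, and $\lambda$ is the $y$-axis. The lines of $Q$ are the null
lines of $dx\,dy+dz^2$. Near $p$ the surface $X$ is a graph
$$x=h(y,z)^2,\qquad h(0)=0,\quad h_y(0)\ne0,$$
and $\varphi=(x:z:xy+z^2)$. Along the last exceptional curve $y$ and $z$ have
orders 1 and 2. So the three entries have orders $2,2,3$, and this curve is
not a ramification curve. Neither is $E$, as in Case II.

The lines of $Q$ through a point of $X^0$ correspond bijectively to the
rulings which they meet. Thus $I$ is the double cover of $X^0$ parametrizing
null tangent directions. Its discriminant near $p$ is
$-8hh_y+4h^2h_z^2$, which has order one along $Z$. So $I$ is irreducible.
\end{proof}

By Lemmas \ref{sing} and \ref{irr}, we may apply Lemma \ref{split} to $C$. It
realizes $(\deg C;\,b',\,a+\sum r_i)$, and the surfaces $X_1,\dots,X_6$ give
the six characters in the order listed. Together with \eqref{spec}, this
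proves Theorem \ref{max}.

\section{The characters of degree at most 10}

\begin{theorem}\label{main}
A Pl\"ucker character with $d\le10$ or $g\le8$ is realized if and only if it
is not in the list \eqref{list}.
\end{theorem}

We first reduce to the case $d\le c$. In this case
\begin{equation}\label{two}
\kappa\le d+2g-2,\qquad \kappa\le\tfrac12(d-1)(d-2)-g.
\end{equation}
Hence $3\kappa\le d(d-2)$, which implies \eqref{range} for $d\le10$. For
$d\ge11$ and $g\le8$, the first inequality implies \eqref{range}. So every
character in the theorem satisfies \eqref{range}, and is realized if and only
if its dual is. The list \eqref{list} is closed under duality, except that the
dual of $(10;2,25)$ has $d=11$ and $g=9$. We may therefore assume $d\le c$,
and also $d\ge3$.

\begin{lemma}\label{diag}
A character with $d\le c$ and $g\le8$ is realized if $d\ge n(g)$, where
$$\begin{array}{c|ccccccccc}
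g&0&1&2&3&4&5&6&7&8\\ \hline
n(g)&3&5&6&8&9&9&10&9&10
\end{array}$$
The characters $[7,8,3]$ and $[8,9,4]$ are realized as well.
\end{lemma}

\begin{proof}
We use Corollary \ref{moves} throughout. The cuspidal cubic and del Pezzo's
quintic with five cusps \cite{dP} have types $[3,3,0]$ and $[5,5,1]$. The dual
of a smooth cubic has character $(6;0,9)$, which gives $(6;0,8)=[6,6,2]$. From
$(5;0,5)$ we get $(5;0,4)$, with dual $(8;6,13)$. Smoothing nodes gives
$[8,7,3]$ and $[8,9,4]$, and duality gives $[7,8,3]$. Theorem \ref{max}
supplies $[9,9,5]$, $[9,10,6]$, $[9,9,7]$ and $[10,10,8]$. By part (c) of the
corollary, $[d,d,g]$ is realized for $d\ge n(g)$. Part (b) then gives all
$c\ge d$.
\end{proof}

\begin{lemma}\label{rest}
A character with $3\le d\le10$ and $d\le c$ is realized if it is not in
\eqref{list}.
\end{lemma}

\begin{proof}
The table lists the cases with $d<n(g)$ or $g\ge9$. The bound on $\kappa$
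comes from \eqref{two}, after the characters \eqref{list} are removed. The
last two columns give a realized character and its genus.
$$\renewcommand{\arraystretch}{1.1}
\begin{array}{c|c|c|c|c}
d&g&\kappa\le&(d;\delta_0,\kappa_0)&g_0\\ \hline
3&\ge1&0&(3;0,1)&0\\
4&\ge1&2&(4;1,2)&0\\
5&\ge2&4&(5;0,5)&1\\
6&\ge3&7&(6;0,8)&2\\
7&\ge3&10&(7;2,10)&3\\
8&4&13&(8;4,13)&4\\
8&5&14&(8;2,14)&5\\
8&\ge6&15&(8;0,15)&6\\
9&6&18&(9;4,18)&6\\
9&\ge8&20&(9;0,21)&7\\
10&9&24&(10;4,24)&8\\
10&\ge10&26&(10;0,26)&10
\end{array}$$
The first six of these characters are realized by Lemma \ref{diag}, the next
two by Proposition \ref{octics}, and the last four by Theorem \ref{max}. In
every row $\kappa\le\kappa_0$ and $g\ge g_0$, so Corollary \ref{moves}(b)
applies.
\end{proof}

Proposition \ref{missing} and Lemmas \ref{diag} and \ref{rest} together prove
Theorem \ref{main}.

\end{document}
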